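\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}

\title{Dynamic Tensor Product Regression via One Matrix Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reddy, Song and Zhang showed that a binary tree of sketches can maintain a subspace embedding of $A_1\otimes\cdots\otimes A_q$ under updates to the factors, and hence solve dynamic tensor product regression. Their proof rests on three embedding theorems of Ahle et al. We give a short direct proof that cites no theorem about sketching. If the rows of all the sketches are revealed one at a time, the Gram matrix of the sketched subspace is a martingale. One Freedman-type bound on this martingale replaces both high-probability theorems, and its second moment gives the remaining one. The argument also improves the parameters. Up to logarithmic factors, a $k$-dimensional subspace needs only $qk/\eps^2$ rows and leaf sparsity $\sqrt q/\eps$, whereas the earlier bounds required $qk^2/\eps^2$ or $q^4k/\eps^2$ rows.
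\end{abstract}

\section{Introduction}

A least-squares problem with design matrix $A_1\otimes\cdots\otimes A_q$ has a short description but exponentially many rows, so it is usually solved from a sketch. When the factors change over time, the sketch has to be kept current. Reddy, Song and Zhang~\cite{rsz22} do this with a tree. Each leaf sketches one factor, each internal node sketches the tensor product of its children, and an update touches one path.

Their main result bounds the running time of this tree and states that it is a subspace embedding in each of three parameter regimes (Theorems 5.1 and 5.3 of~\cite{rsz22}, formally Theorems B.1 and B.2). The running time is a direct count. The difficulty lies in the embedding property, for which they cite Theorems 1--3 of Ahle et al.~\cite{akk20}. Two of those theorems concern the same sketch, with \textsc{OSNAP} leaves and \textsc{TensorSRHT} internal nodes. They have separate and substantial proofs, and they give incomparable bounds. This suggests a question:
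\begin{center}
\emph{Is there one short argument that gives both bounds?}
\end{center}
There is. It suffices to control the total variance contributed by the rows of the tree, and we never have to show that an individual node is an embedding.

\paragraph{Technical Contributions.}
\begin{itemize}
\item We prove the main result of~\cite{rsz22} in all three regimes, for the same data structure and the same base sketches. Beyond elementary probability and linear algebra, the embedding proof uses only Bonami's inequality and Lieb's concavity theorem.
\item The two \textsc{OSNAP} regimes follow from a single stronger bound, which is nearly linear in both $q$ and the subspace dimension.
\item We deduce the regression theorem of~\cite{rsz22}, as well as the approximate matrix product property used in its other applications.
\end{itemize}

\paragraph{Roadmap.}
Section~\ref{sec:related} describes the earlier proofs and the ideas we borrow. Section~\ref{sec:prelim} sets up the problem, and Section~\ref{sec:overview} outlines the argument. The results are stated in Sections~\ref{sec:tree} and~\ref{sec:apps}, and Section~\ref{sec:conclusion} concludes. The appendix contains the proofs.

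\section{Related Work}\label{sec:related}

\paragraph{Sketching Tensor Products.}
The closest work is~\cite{akk20}, which introduced the tree sketch and its factorization into maps $I\otimes S\otimes I$. Its bound $qk^2/\eps^2$ comes from a strong Johnson--Lindenstrauss (JL) moment property. That property is imported for \textsc{OSNAP}, proved for \textsc{TensorSRHT}, and carried through products by decoupling a scalar martingale and applying Lata{\l}a's moment estimates. Its bound $q^4k/\eps^2$ comes from a second analysis, which proves a spectral guarantee for each base sketch tensored with an identity and then composes these guarantees. We know of no simpler earlier proof of these bounds. Gaussian tensor network sketches are studied in~\cite{ms22,cdf26}. Our treatment of \textsc{CountSketch} and \textsc{TensorSketch} is not new: it condenses the second-moment calculations of~\cite{bcl10,anw14,akk20}.

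\paragraph{Sparse Embeddings.}
\textsc{OSNAP} is due to Nelson and Nguyen~\cite{nn13}, building on~\cite{kn14}. We take the idea of fixing the support and counting collisions from~\cite{kn14,cjn18}. Cohen~\cite{coh16} analyzed a single sparse embedding through matrix exponentials. Sharper results for a single sparse matrix appear in~\cite{cdd25,hei26}, but we do not need them.

\paragraph{Matrix Concentration.}
Freedman's inequality for matrices is due to Oliveira~\cite{oli09} and Tropp~\cite{tro11a}, and we use Tropp's supermartingale. At internal nodes we follow the usual pattern of flattening and then sampling~\cite{ac09,tro11b,akk20}. Beretta and Musco~\cite{bm26} use a similar row-norm bound in a short analysis of Khatri--Rao sketches. Those sketches have a single layer, and their bound is exponential in $q$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, $\|\cdot\|_F$ is the Frobenius norm, and $\preceq$ is the semidefinite order. We write $x_+=\max\{x,0\}$, $\nnz$ for the number of nonzero entries, and $\omega$ for the exponent of matrix multiplication. As in~\cite{rsz22}, $\wt O(f)$ means $O(f\operatorname{polylog}f)$, except as explained in Remark~\ref{rem:logs}. Throughout, $\eps,\delta\in(0,1)$, and $\log(1/\delta)$ is read as at least $1$ in asymptotic bounds. The four base sketches are defined in Appendix~\ref{app:background}.

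\subsection{Problem Formulation}
The input consists of factors $A_i\in\R^{n_i\times d_i}$ for $i\in[q]$ and a vector $b\in\R^n$. Here $n=\prod_in_i$, $d=\prod_id_i$ and $A=A_1\otimes\cdots\otimes A_q$. An update $(i,B)$ adds $B$ to $A_i$. A query asks for $\widehat x$ with
\[
\|A\widehat x-b\|\le(1+\eps)\min_x\|Ax-b\|.
\]
As in the main theorems of~\cite{rsz22}, the operations do not depend on the sketches, and each probability bound refers to one fixed query.

\section{Technical Overview}\label{sec:overview}

Take an orthonormal basis of a $k$-dimensional subspace, apply the $2q-1$ sketches in turn, and follow the $k\times k$ Gram matrix. Each sketch is drawn in two stages. We first draw its \emph{skeleton}, which is the support of an \textsc{OSNAP} or the two sign diagonals of a \textsc{TensorSRHT}. Given the skeleton, the rows are independent and $S^\top S$ has mean exactly $I$. So every row in the tree contributes one martingale increment to the Gram matrix.

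As long as the Gram matrix is at most $2I$, an internal node contributes variance about $k/m$, where $m$ is the number of rows. A leaf with $s$ nonzero entries per column contributes about $k/m+1/s^2$, because only collisions between distinct columns cause error. Variances add, so up to logarithms the final error is
\[
\sqrt{qk/m}+\sqrt q/s.
\]
The martingale bound holds at all times simultaneously, so it also shows that the Gram matrix never exceeds $2I$.

This removes the JL moment properties, the decoupling, the composition lemmas and the imported sparse JL theorem. What remains is one lemma for internal nodes and one for leaves.

\section{Dynamic Tree Data Structure}\label{sec:tree}

Algorithm~\ref{alg:tree} restates the data structure of~\cite{rsz22}. Fix a balanced binary tree with leaves $1,\dots,q$, and draw independent sketches $S_i\in\R^{m\times n_i}$ at the leaves and $S_v\in\R^{m\times m^2}$ at the internal nodes. A leaf sketch has $s$ nonzero entries per column, with $s=1$ for \textsc{CountSketch}. Put $\Pi_i=S_i$ at a leaf and $\Pi_v=S_v(\Pi_u\otimes\Pi_{u'})$ at a node with children $u,u'$. Let $\Pi\in\R^{m\times n}$ be the map at the root.

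\begin{algorithm}[ht]
\caption{The dynamic tree of Reddy, Song and Zhang}\label{alg:tree}
\begin{algorithmic}[1]
\Procedure{Initialize}{$A_1,\dots,A_q$}
\State $J_i\gets S_iA_i$ for each leaf $i$
\State $J_v\gets S_v(J_u\otimes J_{u'})$ for each internal node $v$ with children $u,u'$, bottom up
\EndProcedure
\Procedure{Update}{$i,B$}
\State $\Delta\gets S_iB$ and $J_i\gets J_i+\Delta$
\For{each proper ancestor $v$ of $i$, with children $u,u'$, bottom up}
\State $\Delta\gets S_v(\Delta\otimes J_{u'})$ if $i$ is in the subtree of $u$, and $\Delta\gets S_v(J_u\otimes\Delta)$ otherwise
\State $J_v\gets J_v+\Delta$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Running time]\label{thm:time}
After every operation the root stores $\Pi A$. \textsc{Initialize} takes time $\wt O(s\sum_i\nnz(A_i)+qmd)$, and \textsc{Update} takes time $\wt O(s\nnz(B)+md)$.
\end{theorem}

\begin{theorem}[Approximation guarantee]\label{thm:main}
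Let $C$ be a sufficiently large absolute constant, let $k\ge1$, and put $\lambda=\ln(8k/\delta)$. Assume one of the following.
\begin{enumerate}
\item[(a)] The leaves are \textsc{CountSketch}, the internal nodes are \textsc{TensorSketch}, and $m\ge324\,qk^2/(\eps^2\delta)$.
\item[(b)] The leaves are \textsc{OSNAP}, the internal nodes are \textsc{TensorSRHT}, and
\[
m\ge\frac{Cqk}{\eps^2}\ln^3\frac{8qk}{\eps\delta},\qquad
\frac{C\lambda}{\eps}\Big(\sqrt q+\min\{k,\lambda^2\}\Big)\le s\le m.
\]
\end{enumerate}
Then for every fixed matrix $M$ with $n$ rows and rank at most $k$, with probability at least $1-\delta$,
\[
(1-\eps)\|Mx\|^2\le\|\Pi Mx\|^2\le(1+\eps)\|Mx\|^2\qquad\text{for all }x.
\]
In particular, $\|\Pi Mx\|=(1\pm\eps)\|Mx\|$ for all $x$.
\end{theorem}

\paragraph{Choices of parameters.}
Table~\ref{tab} lists the three regimes of~\cite[Theorem B.2]{rsz22}, where $k$ is called $d'$. Theorem~\ref{thm:main} implies each of them.

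\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
Row&Base sketches&$m$&$s$\\\hline
1&\textsc{CountSketch}, \textsc{TensorSketch}&$\Omega(\eps^{-2}qk^2/\delta)$&$1$\\\hline
2&\textsc{OSNAP}, \textsc{TensorSRHT}&$\wt\Omega(\eps^{-2}q^4k\log(1/\delta))$&$\wt O(q^4/\eps^2)$\\\hline
3&\textsc{OSNAP}, \textsc{TensorSRHT}&$\wt\Omega(\eps^{-2}qk^2\log^3(1/(\eps\delta)))$&$\Theta(\sqrt q\,k\log(1/\delta)/\eps)$\\\hline
\end{tabular}
\caption{The parameter regimes of~\cite{rsz22}.}\label{tab}
\end{table}

Row 1 is part (a). Part (b) gives row 2, with $q$ in place of $q^4$ in $m$ and with $\sqrt q/\eps$ in place of $q^4/\eps^2$ in $s$. For row 3, the condition on $m$ holds because $\ln(8qk/(\eps\delta))=O(\log(2qk)\log(1/(\eps\delta)))$. For its sparsity, which hides no logarithms, write $\lambda=\lambda_0+\ln k\le k\lambda_0$ with $\lambda_0=\ln(8/\delta)$. If $\ln k\le\lambda_0$, then $\lambda k\le2k\lambda_0$. Otherwise $\lambda^3\le8\ln^3k=O(k)$. In both cases
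\[
\lambda\big(\sqrt q+\min\{k,\lambda^2\}\big)=O\big(\sqrt q\,k\log(1/\delta)\big).
\]

\begin{remark}[The logarithms in row 2]\label{rem:logs}
Row 2 is quoted in~\cite{rsz22} from Theorem 3 of~\cite{akk20}, whose tildes also absorb powers of $\log(k/\delta)$. We read it in the same way. Extra powers of $\log(1/\delta)$ cannot be avoided: without them the row is false for every choice of $s$ (Appendix~\ref{app:logs}).
\end{remark}

\section{Faster Dynamic Tensor Product Algorithms}\label{sec:apps}

\subsection{Dynamic Tensor Product Regression}
The next statement contains Theorem 6.1 of~\cite{rsz22}.

\begin{theorem}\label{thm:reg}
Choose $m$ and $s$ as in Theorem~\ref{thm:main}, with $k=d+1$ and accuracy $\eps/3$. Then each regression query can be answered in time $O(md^{\omega-1}+d^\omega)$, correctly with probability at least $1-\delta$. The other costs are those of Theorem~\ref{thm:time}, plus a single computation of $\Pi b$. This takes time $O(m+q\nnz(b))$ in case (a) and $\wt O(m+qm\nnz(b))$ in case (b).
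\end{theorem}

In case (b), up to powers of $\log(qd/(\eps\delta))$, an update costs $\sqrt q\,\eps^{-1}\nnz(B)+\eps^{-2}qd^2$. Both terms are smaller by a factor of $d$ than those given by row 3.

\subsection{Approximate Matrix Product}

\begin{corollary}\label{cor:amp}
Choose $m$ and $s$ as in Theorem~\ref{thm:main}, with $k=2$, accuracy $\eps/34$ and failure probability $\delta/288$. Then for fixed matrices $P,Q$ with $n$ rows, with probability at least $1-\delta$,
\[
\|P^\top\Pi^\top\Pi Q-P^\top Q\|_F\le\eps\|P\|_F\|Q\|_F.
\]
\end{corollary}

The spline and low rank theorems of~\cite{rsz22} use the randomness of the tree only through this property and the subspace embedding property. Their reductions apply unchanged, and we do not repeat them.

\section{Conclusion \& Future Directions}\label{sec:conclusion}

The embedding guarantees of the dynamic tree all follow from the martingale of Gram matrices. We have not optimized the logarithms, and it would be interesting to remove the factor $\sqrt q$ from the sparsity. We have also not revisited the separate results of~\cite{rsz22} on adaptive adversaries.

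\appendix
\section*{Appendix}

\paragraph{Roadmap.}
Appendix~\ref{app:background} gives the base sketches and two standard inequalities. Appendix~\ref{app:tree} proves Theorems~\ref{thm:time} and~\ref{thm:main}, and Appendix~\ref{app:apps} proves the applications. Appendix~\ref{app:logs} justifies Remark~\ref{rem:logs} and is not used elsewhere.

\section{Background}\label{app:background}

In each definition, the listed sources of randomness are independent of one another.

\begin{definition}[\textsc{CountSketch} and \textsc{TensorSketch}]
Column $i$ has a single nonzero entry $\sigma(i)\in\{\pm1\}$, in row $h(i)\in\mathbb Z_m$. For \textsc{CountSketch}, $h$ is pairwise independent and $\sigma$ is 4-wise independent, both with uniform values. For \textsc{TensorSketch}, $i=(i_1,i_2)$, $h(i)=h_1(i_1)+h_2(i_2)$ and $\sigma(i)=\sigma_1(i_1)\sigma_2(i_2)$, where $h_1,h_2,\sigma_1,\sigma_2$ are as for \textsc{CountSketch}.
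\end{definition}

\begin{definition}[\textsc{OSNAP}]
The entries are $S_{ri}=\eta_{ri}\sigma_{ri}/\sqrt s$, where the $\sigma_{ri}$ are independent uniform signs. The support $\eta$ is a random $0/1$ matrix with exactly $s$ ones in each column, such that
\begin{equation}\label{eq:neg}
\E\prod_{(r,i)\in T}\eta_{ri}\le(s/m)^{|T|}\qquad\text{for every set $T$ of positions.}
\end{equation}
The \emph{skeleton} is $\eta$.
\end{definition}

\begin{definition}[\textsc{TensorSRHT}]
Let $m$ be a power of two, let $h_1,\dots,h_m\in\{\pm1\}^m$ be the rows of the Hadamard matrix, and let $D_1,D_2$ be diagonal matrices of independent uniform signs. Each row of $S$ is $z^\top/\sqrt m$, where $z=D_1h_\alpha\otimes D_2h_\beta$ and $(\alpha,\beta)\in[m]^2$ is drawn uniformly and independently for that row. The \emph{skeleton} is $(D_1,D_2)$.
\end{definition}

\begin{lemma}[Hypercontractivity, after Bonami and Borell]\label{lem:bonami}
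Let $f$ be a homogeneous multilinear polynomial of degree $j\le2$ in independent uniform signs, with coefficients in any normed space. For $p\ge2$,
\[
(\E\|f\|^p)^{1/p}\le(p-1)(\E\|f\|^2)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\gamma=(p-1)^{-1/2}$, and let $T$ average a function over independent flips of the signs, each with probability $(1-\gamma)/2$. Bonami's inequality~\cite{bon70} states that $\|Tg\|_{L^p}\le\|g\|_{L^2}$ for real $g$. Take $g=\|f\|$, and note that $\gamma^j\|f\|=\|Tf\|\le Tg$ pointwise.
\end{proof}

\begin{lemma}[Matrix martingale bound~\cite{tro11a}]\label{lem:freedman}
Let $(\mathcal F_j)$ be a filtration, and let $X_j,V_j$ be bounded random symmetric $k\times k$ matrices. Suppose that $X_j$ is $\mathcal F_j$-measurable, $V_j$ is $\mathcal F_{j-1}$-measurable, and $\E[e^{X_j}\mid\mathcal F_{j-1}]\preceq I+V_j$. Then for $\lambda>0$, with probability at least $1-ke^{-\lambda}$,
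\[
\sum_{i\le j}X_i\preceq\lambda I+\sum_{i\le j}V_i\qquad\text{for all }j.
\]
\end{lemma}
\begin{proof}
Lieb's theorem~\cite[Theorem 6]{lie73} states that, for symmetric $H$, the map $P\mapsto\tr\exp(H+\log P)$ is concave on positive definite matrices. By Jensen's inequality, the bound $\log P\preceq P-I$ and the monotonicity of $\tr\exp$, every $\mathcal F_{j-1}$-measurable $H$ satisfies
\[
\E[\tr\exp(H+X_j)\mid\mathcal F_{j-1}]\le\tr\exp(H+V_j).
\]
So $\tr\exp\sum_{i\le j}(X_i-V_i)$ is a nonnegative supermartingale that starts at $k$. The probability that it ever exceeds $e^\lambda$ is at most $ke^{-\lambda}$.
\end{proof}

\section{Proofs for Dynamic Tree Data Structure (Section~\ref{sec:tree})}\label{app:tree}

\subsection{Running Time of Algorithm~\ref{alg:tree}}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
This is the count in~\cite{rsz22}. By the identity $(XU)\otimes(YV)=(X\otimes Y)(U\otimes V)$, \textsc{Initialize} sets $J_v$ to $\Pi_v$ times the tensor product of the factors below $v$. By bilinearity, \textsc{Update} preserves this.

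Each $J_v$ has at most $d$ columns. Applying a leaf sketch to $X$ costs $O(s\nnz(X)+md)$. At an internal node each column has the form $S_v(x\otimes y)$, and it takes $\wt O(m)$ time by fast Fourier or Hadamard transforms. \textsc{Initialize} visits $2q-1$ nodes. \textsc{Update} visits $O(\log2q)$ nodes, a logarithmic factor that $\wt O$ absorbs.
\end{proof}

\subsection{Approximation Guarantee of Algorithm~\ref{alg:tree}}

The hypotheses of Theorem~\ref{thm:main} weaken as $k$ decreases, so assume that $M$ has rank exactly $k$. Let the columns of $U_0\in\R^{n\times k}$ be an orthonormal basis of its range. Number the sketches $S_1,\dots,S_N$, where $N=2q-1$, with children before parents. Step $t$ applies $S_t$ to its own tensor modes:
\[
U_t=(I\otimes S_t\otimes I)U_{t-1},\qquad G_t=U_t^\top U_t,
\]
with identities of the appropriate sizes. Then $G_0=I$ and $U_N=\Pi U_0$. We must show that $\|G_N-I\|\le\eps$ with probability at least $1-\delta$.

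Fix a step $t$. For each column index $i$ of $S_t$, define the slice $W_i=(I\otimes e_i^\top\otimes I)U_{t-1}$, and write $W(y)=\sum_iy_iW_i$. The slices are independent of $S_t$. If $y_1,\dots,y_m$ are the rows of $S_t$, then
\begin{equation}\label{eq:gram}
G_{t-1}=\sum_iW_i^\top W_i,\qquad
G_t=\sum_{i,j}(S_t^\top S_t)_{ij}W_i^\top W_j=\sum_{r=1}^mW(y_r)^\top W(y_r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Condition on $S_1,\dots,S_{t-1}$. The increment
\[
G_t-G_{t-1}=\sum_{i\ne j}\mathbf 1[h(i)=h(j)]\,\sigma(i)\sigma(j)\,W_i^\top W_j
\]
has mean zero. Expand its squared Frobenius norm. Each product of signs has mean $0$ or $1$, each product of two collision indicators has mean at most $1/m$, and $\|W_i^\top W_j\|_F\le\|W_i\|_F\|W_j\|_F$. Hence
\[
\E\|G_t-G_{t-1}\|_F^2\le\frac1m\E\Big(\sum_i\sigma(i)\|W_i\|_F\Big)^4
\le\frac{81}m(\tr G_{t-1})^2\le\frac{81k}m\|G_{t-1}\|_F^2.
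\]
The middle step is Lemma~\ref{lem:bonami} with $p=4$. It applies because 4-wise independence determines the fourth moment. Removing the conditioning gives $\E\|G_t\|_F^2\le(1+81k/m)\,\E\|G_{t-1}\|_F^2$. Since $\E G_N=I$,
\[
\E\|G_N-I\|_F^2=\E\|G_N\|_F^2-k\le k(e^{162qk/m}-1)\le324\,qk^2/m\le\eps^2\delta.
\]
Markov's inequality finishes the proof.
\end{proof}

\paragraph{The row martingale.}
We turn to part (b). Put $\theta=2\lambda/\eps$ and $L=\ln(8qm^2/\delta)$, and note that $L\ge\lambda>2$ and $ke^{-\lambda}=\delta/8$. Write $x\ll y$ if $x/y$ can be made smaller than any given absolute constant by increasing $C$. If $m=u\eps^{-2}qk\Lambda^3$ with $\Lambda=\ln(8qk/(\eps\delta))$ and $u\ge C$, then $L\le(11+\ln u)\Lambda$. So the hypothesis on $m$ gives
\begin{equation}\label{eq:m}
qk\lambda^3\le qk\lambda L^2\ll\eps^2m.
\end{equation}

Let $\E_t$ denote expectation given $S_1,\dots,S_{t-1}$ and the skeleton of $S_t$. Under this conditioning the rows of $S_t$ are independent, and $\E_tS_t^\top S_t=I$. At a leaf this is because each column has exactly $s$ nonzero entries. At an internal node it is because Hadamard rows are orthogonal, so that $\E_tzz^\top=I$. By~\eqref{eq:gram},
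\[
G_t-G_{t-1}=\sum_{r=1}^mY_{t,r},\qquad Y_{t,r}=W(y_r)^\top W(y_r)-\E_t\big[W(y_r)^\top W(y_r)\big].
\]
Call step $t$ \emph{active} if $G_{t-1}\preceq2I$. Call it \emph{regular} if
\begin{equation}\label{eq:regular}
\E_te^{\pm\theta Y_{t,r}}\preceq I+5\theta^2\,\E_tY_{t,r}^2\qquad\text{for all $r$ and both signs.}
\end{equation}
Put $v_t=\|\sum_r\E_tY_{t,r}^2\|$ if step $t$ is active, and $v_t=0$ otherwise. All of these are determined before the rows of $S_t$ are drawn.

\begin{lemma}[Internal nodes]\label{lem:internal}
With probability at least $1-\delta/8$, every active internal step is regular and has $v_t\le30kL^2/m$.
\end{lemma}
\begin{proof}
Condition on the sketches before an active internal step. For fixed $(\alpha,\beta)$, the matrix $W(z)$ is bilinear in the signs of $D_1$ and $D_2$, and $\E\|W(z)\|_F^2=\tr G_{t-1}\le2k$. Lemma~\ref{lem:bonami} with $p=L$ and Markov's inequality give $\|W(z)\|_F^2\le K:=15kL^2$, except with probability $e^{-L}$. A union bound over the steps and the pairs $(\alpha,\beta)$ costs at most $qm^2e^{-L}=\delta/8$.

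When this bound holds for all pairs, the matrix $Z=W(z)^\top W(z)$ and its mean $G_{t-1}$ both lie between $0$ and $KI$. So $Y=Y_{t,r}=(Z-G_{t-1})/m$ satisfies
\[
\|Y\|\le K/m,\qquad\E_tY^2\preceq\E_tZ^2/m^2\preceq KG_{t-1}/m^2\preceq(2K/m^2)I.
\]
Thus $v_t\le2K/m$. By~\eqref{eq:m} we have $\theta K/m\le1$, so~\eqref{eq:regular} follows from $e^x\le1+x+x^2$ on $[-1,1]$.
\end{proof}

\begin{lemma}[Leaves]\label{lem:leaves}
With probability at least $1-\delta/4$, every active leaf step is regular, and the sum of $v_t$ over the leaves is at most $56qk/m+12q\lambda/s^2$.
\end{lemma}
\begin{proof}
Condition on the sketches before an active leaf step. The weights $w_i=\|W_i\|^2$ satisfy $w_i\le2$ and $\sum_iw_i\le2k$, by~\eqref{eq:gram}. Define the load of row $r$ and the collision weight of column $i$ by
\[
\ell_r=\sum_j\eta_{rj}w_j,\qquad c_i=\sum_r\eta_{ri}\sum_{j\ne i}\eta_{rj}w_j.
\]
For $a\ge0$, both $e^{a\ell_r}$ and $e^{ac_i}$ are multilinear polynomials in $\eta$ with nonnegative coefficients. By~\eqref{eq:neg}, their means can only grow if the $\eta_{rj}$ are replaced by independent Bernoulli variables of mean $s/m$. With $\mu=2ks/m$, and using $e^{aw}-1\le w(e^{2a}-1)/2$ for $w\in[0,2]$, we get
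\begin{equation}\label{eq:mgf}
\E e^{a\ell_r}\le\phi(a):=\exp\big(\mu(e^{2a}-1)/2\big),\qquad
\E e^{ac_i}\le\Big(1+\frac sm\big(\phi(a)-1\big)\Big)^m\le e^{s(\phi(a)-1)}.
\end{equation}

\emph{Variance.} If row $r$ has support $R$, then
\begin{equation}\label{eq:row}
Y_{t,r}=\frac1s\sum_{\substack{i,j\in R\\i\ne j}}\sigma_{ri}\sigma_{rj}W_i^\top W_j,\qquad
\E_tY_{t,r}^2\preceq\frac2{s^2}\sum_{\substack{i,j\in R\\i\ne j}}w_jW_i^\top W_i.
\end{equation}
The inequality holds because the sign products of distinct unordered pairs are orthogonal, and $(X+X^\top)^2\preceq2(XX^\top+X^\top X)$ for $X=W_i^\top W_j$. Summing over $r$, for any $\tau\ge0$,
\[
v_t\le\frac2{s^2}\Big\|\sum_ic_iW_i^\top W_i\Big\|\le\frac2{s^2}(2\tau+\zeta_t),\qquad\zeta_t:=\sum_iw_i(c_i-\tau)_+.
\]
Take $a=1/(2+2\mu)$ and $\tau=4s\mu+\lambda/a$. Using $e^x-1\le2x$ on $[0,1]$ twice in~\eqref{eq:mgf} gives $\E e^{ac_i}\le e^{4as\mu}$. Since $x_+\le e^{ax}/a$, we obtain $\E\zeta_t\le2ke^{-\lambda}/a=(2/a)(\delta/8)$. Set $\zeta_t=0$ at inactive leaves. By Markov's inequality, $\sum_t\zeta_t\le2q/a$ except with probability $\delta/8$. In that case, since $2<\lambda\le s$,
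\[
\sum_{\text{leaves}}v_t\le\frac{4q}{s^2}\Big(\tau+\frac1a\Big)\le\frac{4q}{s^2}(7s\mu+3\lambda)=\frac{56qk}m+\frac{12q\lambda}{s^2}.
\]

\emph{Regularity.} Write $Y=Y_{t,r}$ and $\rho=(\E_t\|Y\|^2)^{1/2}$. For a vector $x$ and an integer $j\ge2$, H\"older's inequality and Lemma~\ref{lem:bonami} with $p=j$, applied to $Y$ and to $Yx$, give
\[
\E_t|x^\top Y^jx|\le\E_t\big[\|Y\|^{j-2}\|Yx\|^2\big]\le(j-1)^j\rho^{j-2}\,x^\top(\E_tY^2)x.
\]
Now $(j-1)^j/j!\le e^{j-1}$ and $e/(1-e/6)<5$. Summing the exponential series therefore proves~\eqref{eq:regular} for this row whenever $\theta\rho\le1/6$.

Suppose first that $k\le\lambda^2$, so that $s\ge Ck\lambda/\eps$. Taking traces in~\eqref{eq:row} gives $\rho^2\le8k^2/s^2$. Hence $\theta\rho\ll1$ for every support.

Suppose now that $k>\lambda^2$, so that $s\ge C\lambda^3/\eps$. Let $p$ be the even integer in $[\lambda,\lambda+2)$, and expand $\tr Y^p$. Products of signs have nonnegative means, and the trace of a $k\times k$ matrix is at most $k$ times its norm. With Lemma~\ref{lem:bonami}, this gives
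\[
\rho^p\le\E_t\tr Y^p\le k\,\E_t\Big(\frac1s\sum_{\substack{i,j\in R\\i\ne j}}\sigma_{ri}\sigma_{rj}\sqrt{w_iw_j}\Big)^p
\le k\Big(\frac{\sqrt2(p-1)\ell_r}s\Big)^p.
\]
As $k^{1/p}\le e$, we get $\rho\le6\lambda\ell_r/s$. So it suffices that every load is at most $\ell_*:=s/(36\theta\lambda)$, and we have $\ell_*\ge4\lambda+4$. Put
\[
\kappa=\frac{e\mu}{\ell_*}=\frac{144e\,k\lambda^2}{\eps m}.
\]
By~\eqref{eq:m}, $\kappa\le1/e$ and $qm\kappa^2\le k\lambda$. Markov's inequality and~\eqref{eq:mgf} with $e^{2a}=\ell_*/\mu$ give $\Pr[\ell_r>\ell_*]\le\kappa^{\ell_*/2}$. A union bound over the rows of all leaves costs at most
\[
qm\kappa^{\ell_*/2}\le qm\kappa^2e^{-2\lambda}\le k\lambda e^{-2\lambda}\le\delta/8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\chi_t=1$ if step $t$ is active and regular, and $\chi_t=0$ otherwise. Reveal the rows of $S_1,\dots,S_N$ in order, revealing each skeleton just before the first row of its sketch. By~\eqref{eq:regular}, Lemma~\ref{lem:freedman} applies, for each sign, to
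\[
X_{t,r}=\pm\theta\chi_tY_{t,r},\qquad V_{t,r}=5\theta^2\chi_t\,\E_tY_{t,r}^2.
\]
So, except with probability $\delta/4$,
\begin{equation}\label{eq:final}
\theta\,\Big\|\sum_{t\le j}\chi_t(G_t-G_{t-1})\Big\|\le\lambda+5\theta^2\sum_{t=1}^Nv_t\qquad\text{for all }j\le N.
\end{equation}
With probability at least $1-\delta$, this bound and the conclusions of Lemmas~\ref{lem:internal} and~\ref{lem:leaves} all hold. Then every active step is regular. Moreover, by~\eqref{eq:m} and $s\ge C\sqrt q\,\lambda/\eps$,
\[
\sum_{t=1}^Nv_t\le\frac{30qkL^2+56qk}m+\frac{12q\lambda}{s^2}\le\frac{\eps^2}{20\lambda}.
\]
So the right side of~\eqref{eq:final} is at most $2\lambda=\theta\eps$.

Step 1 is active. If steps $1,\dots,j$ are active, then $\chi_1=\dots=\chi_j=1$, and~\eqref{eq:final} gives $\|G_j-I\|\le\eps$. Hence the next step is active too. By induction, $\|G_N-I\|\le\eps$.
\end{proof}

\section{Proofs for the Applications (Section~\ref{sec:apps})}\label{app:apps}

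\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We use the standard sketch-and-solve argument~\cite{sar06}, as~\cite{rsz22} does. To compute $\Pi b$, expand $b$ in the basis $e_{j_1}\otimes\cdots\otimes e_{j_q}$ and pass each of the $\nnz(b)$ terms up the tree. In case (a), every intermediate vector has one nonzero entry, so a pass costs $O(q)$. In case (b), a pass costs $\wt O(qm)$.

A query returns a minimizer $\widehat x$ of $\|\Pi Ax-\Pi b\|$. Forming the normal equations costs $O(md^{\omega-1})$. Solving them costs $O(d^\omega)$, even if they are singular~\cite{imh82}. Apply Theorem~\ref{thm:main} to $M=[A,\ b]$, which does not depend on $\Pi$. With probability at least $1-\delta$, for every $x$,
\[
(1-\eps/3)\|A\widehat x-b\|\le\|\Pi(A\widehat x-b)\|\le\|\Pi(Ax-b)\|\le(1+\eps/3)\|Ax-b\|.
\]
Finally, $(1+\eps/3)/(1-\eps/3)\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amp}]
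We use the classical device of testing a matrix on random signs. Let $F=P^\top(\Pi^\top\Pi-I)Q$, and let $g,g'$ be independent vectors of uniform signs. Fix any $\Pi$ with $\|F\|_F>\eps\|P\|_F\|Q\|_F$. The variable $Z=(g^\top Fg')^2$ has mean $\|F\|_F^2$, and $\E Z^2\le81(\E Z)^2$ by Lemma~\ref{lem:bonami}. The Paley--Zygmund inequality gives $\Pr[Z\ge\E Z/4]\ge(3/4)^2/81=1/144$. By Markov's inequality, $\|Pg\|\|Qg'\|\le17\|P\|_F\|Q\|_F$ except with probability $1/289$. So, with probability at least $1/288$ over $g,g'$,
\[
\big|(Pg)^\top(\Pi^\top\Pi-I)(Qg')\big|>\frac\eps{34}\|Pg\|\|Qg'\|.
\]
For fixed $g,g'$, this event has probability at most $\delta/288$ over $\Pi$, by Theorem~\ref{thm:main} with $M=[Pg,\ Qg']$. By Fubini's theorem, $\Pr[\|F\|_F>\eps\|P\|_F\|Q\|_F]\le\delta$.
\end{proof}

\section{Omitted Details for Remark~\ref{rem:logs}}\label{app:logs}

Take $q=2$, $k=1$, $\eps=1/2$ and $n_1=n_2=2$, and let the \textsc{OSNAP} columns have independent uniformly random supports. We show that, for every $s$, some fixed vector is distorted with probability at least $\exp(-O(\sqrt m\log m))$.

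If $s\le2\sqrt m$, the two columns of the first leaf coincide with probability at least $(2m)^{-s}$. In that case $\Pi((e_1-e_2)\otimes e_1)=0$.

If $s>2\sqrt m$, consider the first entry of $\Pi(e_1\otimes e_1)$. It equals $\xi\xi'/(s\sqrt m)$, where $\xi,\xi'$ are independent sums of $s$ uniform signs. The standard entropy estimate for binomial coefficients gives $\Pr[\xi=j]\ge e^{-j^2/s}/(s+1)$ for every attainable value $j$. Take the least attainable $j\ge(2s\sqrt m)^{1/2}$, which exists because $s>2\sqrt m$. With probability $\exp(-O(\sqrt m))$ we have $\xi=\xi'=j$, and then the entry is at least $2$.

So failure probability $\delta$ requires $\sqrt m\log m=\Omega(\log(1/\delta))$. As $\delta\to0$, this rules out $m=\log(1/\delta)\operatorname{poly}(\log\log(1/\delta))$.

\end{document}
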